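\documentclass[11pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}

\numberwithin{equation}{section}

\newcommand{\SU}{\mathbf{SU}(2)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}{\addvspace{\medskipamount}\par\noindent{\it Proof}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\title{The subelliptic heat semigroup on $\mathbf{SU}(2)$: \\ A short proof of the $L^p$ gradient bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Baudoin and Bonnefont proved that the subelliptic heat semigroup on $\SU$ satisfies an $L^p$ gradient bound, with the optimal decay $e^{-2t}$, for every $p>1$. We derive this theorem from the maximum principle, the spectral gap and Duhamel's formula, with a constant of order $p/(p-1)$.
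\end{abstract}

\tableofcontents

\section{Introduction}

Our purpose is to give an elementary proof of the gradient bound of Baudoin and Bonnefont \cite[Theorem 4.10]{BB} for the canonical subelliptic heat semigroup $P_t$ on $\SU$. If $\sqrt{\Gamma(f)}$ stands for the length of the horizontal gradient of $f$, this bound reads
\begin{equation}\label{intro}
\sqrt{\Gamma(P_tf)}\le C_p\,e^{-2t}\left(P_t\Gamma(f)^{p/2}\right)^{1/p},\qquad p>1,\quad t\ge0 .
\end{equation}
The difficulty is that horizontal derivatives do not commute with $P_t$. The error involves the vertical derivative of $f$, which is absent from the right-hand side.

\medskip

Bounds of this kind, without the exponential factor, were first found on the Heisenberg group. Driver and Melcher \cite{DM} treated $p>1$ by Malliavin calculus, and H.-Q.~Li \cite{Li} reached $p=1$. Shorter proofs of both results are in \cite{BBBC}. For $p>1$, Melcher \cite{Melcher} covered general Lie groups with a constant depending on time, and Grong and Thalmaier \cite{GT} obtained explicit constants on Carnot groups.

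\medskip

On $\SU$, the proof in \cite{BB} handles large times through a meromorphic continuation of the heat kernel. For small times it uses an integral formula for the kernel, its convergence after dilation to the Heisenberg kernel, a Li-Yau inequality, a Harnack inequality, and known estimates on the Heisenberg group. Very recently, Baudoin and Yang \cite{BY} established the endpoint $p=1$ for H\"ormander operators on all compact manifolds. Their theorem is stronger than (\ref{intro}) and implies it. Its proof goes from a Li-Yau inequality, through Gaussian bounds, Poincar\'e inequalities on balls and a lower bound for the time derivative of the kernel, to a weighted Poincar\'e inequality for the heat kernel measure.

\medskip

None of these tools is needed for (\ref{intro}). We write the commutation error by Duhamel's formula. At time $s$, the integrand is obtained from the horizontal gradient of $f$ by applying two operators of the form $P_\tau V$, with $V$ horizontal, one with $\tau=s$ and the other with $\tau=t-s$. Each of them costs a factor $\tau^{-1/2}$, and
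\[
\int_0^t\frac{ds}{\sqrt{s(t-s)}}=\pi .
\]
The cost of $P_\tau V$ is read off from Hamilton's inequality, which takes one application of the maximum principle.

\medskip

The ingredients have the following origins. Hamilton's inequality is due to \cite{Hamilton} in the Riemannian case. Its subelliptic form follows from the reverse logarithmic Sobolev inequality of \cite[Proposition 3.1]{BB2}, see also \cite[Proposition 5.2]{Kim}, and we reprove it with the weights used in \cite{BB2}. Testing a gradient estimate on indicator functions, in order to get moments of the logarithmic derivative of the kernel, is a device found in \cite[Section 4]{Bamler} for the Ricci flow. Writing the vertical field as a bracket and integrating by parts is the idea of \cite{DM}, and the relations (\ref{commutators}) below are a real form of the complex commutation in \cite{BB}. Our contribution is to combine these through Duhamel's formula.

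\medskip

After the preliminaries of Section 2, the work has two parts. Section 3 estimates the logarithmic derivative of the heat kernel, and Section 4 deduces (\ref{intro}).

\section{Preliminaries on $\SU$}

We denote by $\mu$ the Haar probability measure of $\SU$ and by $I$ the identity matrix. As in \cite{BB}, the matrices
\[
X=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&i\\i&0\end{pmatrix},\qquad
Z=\begin{pmatrix}i&0\\0&-i\end{pmatrix}
\]
are viewed as left-invariant vector fields. They are skew-symmetric in $L^2(\mu)$ and satisfy
\[
[X,Y]=2Z,\qquad [Y,Z]=2X,\qquad [Z,X]=2Y .
\]
We set
\[
\cL=X^2+Y^2,\qquad P_t=e^{t\cL},\qquad \Gamma(f,h)=(Xf)(Xh)+(Yf)(Yh),
\]
and $\Gamma(f)=\Gamma(f,f)$. The bracket relations give $[X,\cL]=2(ZY+YZ)$, $[Y,\cL]=-2(ZX+XZ)$ and $[Z,\cL]=0$, that is,
\begin{equation}\label{commutators}
[X,\cL]=4YZ-4X,\qquad [Y,\cL]=-4XZ-4Y,\qquad [Z,\cL]=0 .
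\end{equation}

We take for granted the classical fact that $P_t$ is a symmetric Markov semigroup whose kernel is smooth and positive for $t>0$ (H\"ormander \cite{Hormander}, Bony \cite{Bony}). By left invariance and symmetry, this kernel has the form $p_t(g^{-1}h)=p_t(h^{-1}g)$. We write $\nu_t$ for the probability measure $p_t\,d\mu$. If $V$ is a left-invariant vector field and $f$ is smooth, differentiation under the integral sign and integration by parts give, respectively,
\begin{align}
VP_tf(g)&=\int (Vp_t)(h^{-1}g)\,f(h)\,d\mu(h),\label{VP}\\
P_tVf(g)&=-\int (V\ln p_t)(h)\,f(gh)\,d\nu_t(h).\label{PV}
\end{align}

We also need the spectral gap. The first row $(a,b)$ of a matrix identifies $\SU$ with the unit sphere of $\mathbb{C}^2$, whose Laplacian is $\cL+Z^2$. On the space $H_m$ of spherical harmonics of degree $m$, this Laplacian equals $-m(m+2)$. The flow of $Z$ is the rotation $(a,b)\mapsto(e^{is}a,e^{-is}b)$. Hence $Z$ preserves $H_m$, and since the elements of $H_m$ are polynomials of degree $m$, its eigenvalues there are of the form $in$ with $|n|\le m$. It follows that $\cL$ preserves $H_m$ and that $2m\le-\cL\le m(m+2)$ on $H_m$. Therefore
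\begin{equation}\label{gap}
\|P_tf\|_{L^2(\mu)}\le e^{-2t}\|f\|_{L^2(\mu)}\qquad\text{whenever }\int f\,d\mu=0 .
\end{equation}
The expansion in spherical harmonics also shows that, for smooth $f$, the function $P_tf(g)$ is smooth on $[0,\infty)\times\SU$ and $ZP_tf=P_tZf$.

\section{The logarithmic derivative of the heat kernel}

In this section $V$ is one of the four fields $\pm X,\pm Y$. In view of (\ref{PV}), we want to bound the moments of $V\ln p_t$ under $\nu_t$.

\subsection{Long-time behaviour}

\begin{lemma}\label{long}
There is a constant $A$ such that $|V\ln p_t|\le Ae^{-2t}$ for all $t\ge1$.
\end{lemma}

\begin{proof}
We have $p_t-1=P_{1/2}P_{t-1}(p_{1/2}-1)$. By (\ref{VP}), the Cauchy-Schwarz inequality and (\ref{gap}),
\[
|Vp_t|\le e^{-2(t-1)}\,\|Vp_{1/2}\|_{L^2(\mu)}\,\|p_{1/2}-1\|_{L^2(\mu)} .
\]
It remains to divide by $p_t=P_{t-1}p_1\ge\min p_1>0$.
\end{proof}

\subsection{Short-time behaviour}

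We begin with Hamilton's inequality.

\begin{proposition}\label{Hamilton}
If $f$ is smooth and $0<f\le1$, then for $t\ge0$,
\[
t\,\Gamma(\ln P_tf)\le-5\ln P_tf .
\]
\end{proposition}

\begin{proof}
The function $u=\ln P_tf$ solves $\partial_tu=\cL u+\Gamma(u)$. Consider the linear operator
\[
\cD=\partial_t-\cL-2\Gamma(u,\cdot),
\]
for which $\cD u=-\Gamma(u)$ and $\cD(w^2)=2w\,\cD w-2\Gamma(w)$. Applying a left-invariant field $W$ to the equation for $u$ gives
\[
\cD(Wu)=[W,\cL]u+2(Xu)([W,X]u)+2(Yu)([W,Y]u).
\]
With (\ref{commutators}), this means that $\cD(Zu)=0$ and
\begin{align*}
\cD(Xu)&=4YZu-4Xu+4(Yu)(Zu),\\
\cD(Yu)&=-4XZu-4Yu-4(Xu)(Zu).
\end{align*}
Since $\Gamma(Xu)+\Gamma(Yu)\ge\frac12(XYu-YXu)^2=2(Zu)^2$, we get
\begin{align*}
\cD\,\Gamma(u)&=8\big((Xu)(YZu)-(Yu)(XZu)\big)-8\Gamma(u)-2\Gamma(Xu)-2\Gamma(Yu)\\
&\le8\sqrt{\Gamma(u)\Gamma(Zu)}-4(Zu)^2 .
\end{align*}
Moreover $\cD\big((Zu)^2\big)=-2\Gamma(Zu)$. Hence the function
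\[
F=t\,\Gamma(u)+2t^2(Zu)^2+5u
\]
satisfies
\[
\cD F\le-4\Gamma(u)+8t\sqrt{\Gamma(u)\Gamma(Zu)}-4t^2\Gamma(Zu)
=-4\left(\sqrt{\Gamma(u)}-t\sqrt{\Gamma(Zu)}\right)^2\le0 .
\]
At $t=0$ we have $F=5\ln f\le0$. If, for some $\varepsilon>0$, the function $F-\varepsilon t$ had a positive maximum on $[0,T]\times\SU$, then $\cD F\ge\varepsilon$ at the maximum point, which is impossible. Thus $F\le0$.
\end{proof}

Applied to indicator functions, this inequality shows that $V\ln p_t$ has Gaussian tails.

\begin{lemma}\label{short}
For $t>0$ and $q\ge1$, we have $\|V\ln p_t\|_{L^q(\nu_t)}\le7\sqrt{q/t}$.
\end{lemma}

\begin{proof}
Let $\lambda>0$ and $E=\{V\ln p_t>\lambda\}$, and suppose that $\nu_t(E)>0$. Take smooth functions $0<f_n\le1$ converging in $L^1(\mu)$ to $h\mapsto\mathbf{1}_E(h^{-1})$. Then $P_tf_n(I)\to\nu_t(E)$ and, by (\ref{VP}),
\[
VP_tf_n(I)\to\int_EVp_t\,d\mu\ge\lambda\,\nu_t(E).
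\]
Passing to the limit in Proposition \ref{Hamilton} gives $t\lambda^2\le-5\ln\nu_t(E)$. In all cases, therefore, $\nu_t(E)\le e^{-t\lambda^2/5}$.

The same holds for $-V$, so $\xi=t(V\ln p_t)^2/10$ satisfies $\nu_t(\xi>s)\le2e^{-2s}$ for $s>0$. Consequently
\[
\int e^{\xi}\,d\nu_t=1+\int_0^\infty e^s\,\nu_t(\xi>s)\,ds\le3 .
\]
As $\xi^{q/2}\le(q/2)^{q/2}e^{\xi}$, we obtain $\int|V\ln p_t|^q\,d\nu_t\le3\,(5q/t)^{q/2}$, and $3\sqrt5<7$.
\end{proof}

Let $K=\max(A,7e^2)$. Using Lemma \ref{long} for $t\ge1$, Lemma \ref{short} for $t\le1$, and H\"older's inequality in (\ref{PV}), we arrive at the only result of this section needed later.

\begin{corollary}\label{key}
Let $1<p<\infty$ and $q=p/(p-1)$. For every smooth $\varphi$ and every $t>0$, we have pointwise
\[
|P_tV\varphi|\le k(t)\left(P_t|\varphi|^p\right)^{1/p},\qquad\text{where}\quad k(t)=K\sqrt q\left(1+\frac1{\sqrt t}\right)e^{-2t}.
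\]
\end{corollary}

\section{$L^p$ gradient bounds}

We can now prove the theorem of Baudoin and Bonnefont, in the following form.

\begin{theorem}\label{main}
There is an absolute constant $C>1$ such that, for all $1<p<\infty$, all smooth $f:\SU\to\mathbb{R}$, all $g\in\SU$ and all $t\ge0$,
\[
\sqrt{\Gamma(P_tf)(g)}\le C\,\frac{p}{p-1}\,e^{-2t}\left(P_t\Gamma(f)^{p/2}(g)\right)^{1/p}.
\]
\end{theorem}

\begin{proof}
Let $t>0$, the case $t=0$ being trivial, and put
\[
N_s=\left(P_s\Gamma(f)^{p/2}\right)^{1/p}.
\]
By (\ref{commutators}),
\[
\frac{d}{ds}\left(e^{-4(t-s)}P_{t-s}XP_sf\right)
=e^{-4(t-s)}P_{t-s}\big(4X+[X,\cL]\big)P_sf
=4e^{-4(t-s)}P_{t-s}YP_sZf .
\]
Integrating this identity, and its analogue for $Y$, gives Duhamel's formulas
\begin{align}
XP_tf&=e^{-4t}P_tXf+4\int_0^te^{-4(t-s)}P_{t-s}YP_sZf\,ds,\label{DuhamelX}\\
YP_tf&=e^{-4t}P_tYf-4\int_0^te^{-4(t-s)}P_{t-s}XP_sZf\,ds.\label{DuhamelY}
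\end{align}

We apply Corollary \ref{key} twice. First, since $2Zf=X(Yf)-Y(Xf)$,
\[
|P_sZf|\le\frac12|P_sX(Yf)|+\frac12|P_sY(Xf)|\le k(s)N_s .
\]
Next, taking $\varphi=P_sZf$ and $V\in\{X,Y\}$, and using $P_{t-s}(N_s^p)=N_t^p$,
\[
|P_{t-s}VP_sZf|\le k(t-s)\left(P_{t-s}|P_sZf|^p\right)^{1/p}\le k(t-s)\,k(s)\,N_t .
\]

Now $k(\tau)\le2K\sqrt{q/\tau}$ for every $\tau>0$, because $(1+\sqrt\tau)e^{-2\tau}\le2$. Therefore
\begin{align*}
\int_0^te^{-4(t-s)}k(t-s)k(s)\,ds
&\le2K^2q\,e^{-2t}\int_0^t\frac{e^{-2(t-s)}}{\sqrt{t-s}}\left(1+\frac1{\sqrt s}\right)ds\\
&\le2K^2q\,e^{-2t}\left(\sqrt{\frac\pi2}+\pi\right)\le9K^2q\,e^{-2t}.
\end{align*}
Finally, $|P_tXf|\le N_t$ and $|P_tYf|\le N_t$ by Jensen's inequality. So (\ref{DuhamelX}) and (\ref{DuhamelY}) show that $|XP_tf|$ and $|YP_tf|$ are both at most $(1+36K^2q)\,e^{-2t}N_t$. The theorem follows with $C=37\sqrt2\,K^2$.
\end{proof}

\begin{remark}
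As observed in \cite{BB}, the rate $e^{-2t}$ cannot be improved. Indeed, the function $f(a,b)=\mathrm{Re}\,a$ satisfies $\cL f=-2f$, so that $\sqrt{\Gamma(P_tf)}=e^{-2t}\sqrt{\Gamma(f)}$.
\end{remark}

\begin{remark}
The assumption $p>1$ is needed in Corollary \ref{key}, where the conjugate exponent must be finite. The argument does not reach the case $p=1$, which was conjectured in \cite{BB} and is proved in \cite{BY}.
\end{remark}

\end{document}
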